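\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\SO{\mathsf{SO}}
\def\SU{\mathsf{SU}}
\def\Spin{\mathsf{Spin}}
\def\bH{\mathbb{H}}
\def\bR{\mathbb{R}}
\def\bi{\mathbf{i}}
\def\bj{\mathbf{j}}
\def\cM{{\cal M}}
\def\cF{{\cal F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Exact particle kinematics from topological gravity\\ in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological limit of four dimensional gravity with point particles is an $\SO(4,1)$ Chern--Simons theory on a punctured sphere. Kowalski-Glikman and Starodubtsev computed the resulting interaction of spinless particles to leading order in the inverse de Sitter radius, found it removable, and left the higher orders open. We solve the classical problem at finite radius and finite level $k$, for massive particles with spin. An explicit canonical transformation identifies an open dense part of the Chern--Simons phase space with a region in the phase space of free de Sitter particles. The region is cut out by the level $k$ fusion rules of $\SU(2)$, imposed on angular momenta. The masses are arbitrary, and the holonomies need not be close to the identity. In the new variables the de Sitter charges add linearly. For three particles whose spins sum to more than $k/2$ we show that no canonical transformation removes the restriction.
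\end{abstract}

\section{Introduction}

A point particle in three dimensional gravity is characterized by the holonomy around it. Once the gravitational field is eliminated, holonomies take the place of momenta and their product takes the place of momentum addition \cite{MW}. This is the best understood mechanism by which gravity deforms kinematics, and its relation to $\kappa$-Poincar\'e symmetry has been studied in detail \cite{MS08,Rosati}. Does it have a counterpart in four dimensions?

A setting for this question is provided by the action \cite{FS}
\begin{equation}\label{BF}
S=\int B^{IJ}\wedge F_{IJ}-\frac\beta2 B^{IJ}\wedge B_{IJ}-\frac\alpha4 B^{IJ}\wedge B^{KL}\epsilon_{IJKL4}
\end{equation}
for an $\SO(4,1)$ connection. It describes gravity with de Sitter radius $\ell$, and particles couple to it as Wilson lines \cite{FKS}. Kowalski-Glikman and Starodubtsev \cite{KS} argued that at $\alpha=0$ the system reduces to Chern--Simons theory on a sphere with one puncture per particle. The level is $k\propto1/\beta\sim\ell^2\kappa^2$, where $\kappa$ is the Planck mass. They expanded the Alekseev--Malkin symplectic form \cite{AM} for spinless particles at large $\ell$. At leading order they found free particles with an interaction that a shift of positions removes. They pointed out that the higher orders of the interaction might change this conclusion.

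The general results known to us do not decide the matter. The decoupling transformation of \cite{AM} uses a pair of Borel subgroups, which the real group $\SO(4,1)$ does not have. Its extension in \cite{MS03} concerns groups of the form $G\ltimes\mathfrak g^*$. For compact groups and small charges the moduli space of flat connections is equivalent to a reduced product of coadjoint orbits \cite{Jeffrey}, and for $\SU(2)$ this is known in an explicit range of charges \cite{NU}. For non-compact groups, the linearization theorems of Alekseev and Meinrenken \cite{AMe02,AMe13} hold near the group unit, whereas the conjugacy class of a massive particle is unbounded. Even in three dimensions, a direct computation of the effective action with a cosmological constant leads to an integral which was left unevaluated \cite{T}.

We take the Chern--Simons theory of \cite{KS} as our starting point and treat it without any expansion. We show that, up to sets of measure zero, it is the theory of free de Sitter particles with one restriction: when the spins and orbital angular momenta are added one after another, the three lengths at each step must satisfy
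$$
j_1+j_2+j_3<k .
$$
This is the classical form of the $\SU(2)$ fusion rule at level $k$. The precise statement is Theorem~\ref{main}.

Several of our tools are borrowed. We compute two-forms with \v Severa's group law \cite{Severa}. Our dressing of holonomies is that of \cite{AM}, with parabolic subgroups in place of Borel subgroups as in Boalch's fission spaces \cite{Boalch}. The resulting variables are of the same kind as noncommutative Fock--Goncharov coordinates \cite{AGRW,GK,KR}. Action-angle variables for polygons come from \cite{JW,KM,Treloar}, and the spherical and flat ones were matched in \cite{NU}. What we add is the exact identification of the non-compact interacting system with the free one, together with its domain.

In the next section we define the two systems and reduce the free one to a polygon of angular momenta. Section 3 reduces the Chern--Simons system to a polygon in $\SU(2)$, and Section 4 compares the polygons. Section 5 shows that the configurations left out have measure zero. The results are collected in Section 6 and discussed in Section 7.

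\section{Chern--Simons particles and free particles}

We represent the double cover of the de Sitter group by quaternionic matrices,
$$
G=\Spin(4,1)=\{g\in\mathsf{GL}(2,\bH):g^\dagger\sigma g=\sigma\},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},
$$
with the invariant form $\langle X,Y\rangle=\re\operatorname{tr}XY$. Vectors in $\bR^3$ are identified with imaginary quaternions, and $\bi,\bj$ are two of the quaternion units. For $x,y\in\im\bH$ and $c\in\bH^\times$ put
$$
v(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
h(c)=\begin{pmatrix}\bar c^{\,-1}&0\\0&c\end{pmatrix},\qquad
u(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix}.
$$
The group acts by M\"obius transformations on $S^3=\im\bH\cup\{\infty\}$, the future boundary of de Sitter space. It is transitive on pairs of distinct points. The stabilizer of $\infty$ consists of the matrices $v(x)h(c)$ and that of $0$ of the matrices $h(c)u(y)$. The element $h(c)$ acts by $x\mapsto cxc^{-1}/|c|^2$.

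Consider $n=r+2\geq3$ particles, labeled by $a=0,\dots,r+1$. The index $p$ will run over $1,\dots,r$. Particle $a$ has mass $\mu_a/\ell$ and spin $s_a$, where
$$
\mu_a>0,\qquad 0\leq s_a<k/2 .
$$
We write
$$
\eps=\frac{2\pi}k,\quad \gamma_a=\mu_a+s_a\bi,\quad D_a=\diag(-\bar\gamma_a,\gamma_a),\quad C_a=e^{\eps D_a}=h(e^{\eps\gamma_a}).
$$
This range of spins covers all the conjugacy classes of such $C_a$, except those with $e^{\eps s_a\bi}=-1$. Our trace is normalized so that $s_a$ is measured in units of $\hbar$. The state of the particle is given by $g_a\in G$, through its charge or its holonomy,
$$
Q_a=g_aD_ag_a^{-1},\qquad U_a=g_aC_ag_a^{-1}.
$$
The $U_a$ are the inverses of the holonomies used in \cite{KS}. We call $\xi_a=g_a\cdot0$ the \emph{end point} of the particle. It is the attracting fixed point of $U_a$ and of the flow of $Q_a$.

On a sphere the holonomies obey $U_0\cdots U_{r+1}=1$. The Alekseev--Malkin symplectic form \cite{AM,KS} is
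\begin{equation}\label{AMform}
\Omega_k=\frac k{4\pi}\sum_a\Big(\langle C_ag_a^{-1}dg_aC_a^{-1}\wedge g_a^{-1}dg_a\rangle-\langle dK_aK_a^{-1}\wedge dK_{a-1}K_{a-1}^{-1}\rangle\Big),
\end{equation}
where $K_a=U_0\cdots U_a$ and $K_{-1}=1$. The corresponding free system is
\begin{equation}\label{free}
\sum_aQ_a=0,\qquad \Omega_{free}=-\sum_a d\langle D_a,g_a^{-1}dg_a\rangle .
\end{equation}
Systems with a nonzero total charge are treated in Section 6.

Call a tuple of holonomies or charges \emph{regular} if no nonzero element of the Lie algebra commutes with all its entries. The phase spaces $\cM_k$ and $\cF$ of the two systems are the sets of regular solutions of the constraints, modulo conjugation.

We will use the following standard fact. Under the variations $\delta U_a=[X_a,U_a]$, a product $K$ of holonomies changes by
$\delta KK^{-1}=\sum_a\Ad_{K_{a-1}}(1-\Ad_{U_a})X_a$. A vector is orthogonal to all these variations exactly when it commutes with every factor. Hence
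\begin{equation}\label{image}
\{\delta KK^{-1}\}=\mathfrak z^\perp ,
\end{equation}
where $\mathfrak z$ is the common centralizer of the factors in the Lie algebra. The same holds for variations of a sum of charges. In particular the regular solutions form an analytic manifold. The words ``open'', ``dense'' and ``measure zero'' refer to this manifold.

Let us now solve the free constraint. Suppose that $\xi_0\neq\xi_{r+1}$ and that the other end points differ from these two. Choose the gauge
\begin{equation}\label{gauge}
\xi_0=\infty,\qquad\xi_{r+1}=0,
\end{equation}
which leaves the rotations and dilations $h(\bH^\times)$ as gauge freedom. Then
\begin{equation}\label{bruhat}
g_0=v(z_0)h(b_0)\sigma,\quad g_p=v(\xi_p)u(z_p)h(b_p),\quad g_{r+1}=u(z_{r+1})h(b_{r+1}),
\end{equation}
and we may take $|b_a|=1$. Define the spin vectors $S_a=s_ab_a\bi b_a^{-1}$. We find
\begin{equation}\label{Qp}
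Q_p=v(\xi_p)\begin{pmatrix}-\mu_p+S_p&0\\Y_p&\mu_p+S_p\end{pmatrix}v(-\xi_p),\qquad Y_p=-2\mu_pz_p+[z_p,S_p].
\end{equation}
Since $\mu_p>0$, the map $z_p\mapsto Y_p$ is invertible. The lower right entry of $Q_p$ is $\mu_p+S_p-Y_p\xi_p$, and
$$
-Y_p\xi_p=P_p+L_p,\qquad P_p=\xi_p\cdot Y_p,\quad L_p=\xi_p\times Y_p .
$$
Thus $P_p$ generates dilations and $L_p$ is the orbital angular momentum. The off-diagonal entries of the constraint determine $z_0$ and $z_{r+1}$ uniquely. The diagonal ones read
\begin{equation}\label{freecon}
\sum_pP_p=\mu_0-\sum_{a\geq1}\mu_a,\qquad \sum_aS_a+\sum_pL_p=0 .
\end{equation}

For a unit quaternion $f$ put $\Theta(f,l)=-2l\re(\bi f^{-1}df)$. Inserting (\ref{bruhat}) into (\ref{free}) gives the symplectic potential $\sum_pY_p\cdot d\xi_p+\sum_a\Theta(b_a,s_a)$. If $L_p\neq0$, there is a unit quaternion $f$, unique up to sign, with
\begin{equation}\label{orbframe}
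\xi_p=e^{\rho_p}f\bj f^{-1},\qquad L_p=|L_p|\,f\bi f^{-1}.
\end{equation}
With $\vartheta=f^{-1}df$ we have $\xi_p^{-1}d\xi_p=d\rho_p+f(\bj^{-1}\vartheta\bj-\vartheta)f^{-1}$. Therefore
$$
Y_p\cdot d\xi_p=\re\big((P_p+L_p)\xi_p^{-1}d\xi_p\big)=P_p\,d\rho_p+\Theta(f,|L_p|).
$$

Spins and orbital angular momenta now enter in the same way. Let $J_1,\dots,J_N$ be the list
\begin{equation}\label{list}
S_0;\ S_1,L_1;\ \dots;\ S_r,L_r;\ S_{r+1}
\end{equation}
with the vanishing spins omitted, and let $f_\alpha$ be the quaternion $b_a$ or $f$ belonging to $J_\alpha$. Then
\begin{equation}\label{freesplit}
\Omega_{free}=\sum_pdP_p\wedge d\rho_p+\sum_\alpha d\Theta(f_\alpha,|J_\alpha|).
\end{equation}
By (\ref{freecon}) the $J_\alpha$ are the sides of a closed polygon in $\bR^3$. Its diagonals are $I_\alpha=J_1+\dots+J_\alpha$, with $I_0=I_N=0$. The residual gauge group rotates the polygon and shifts all the $\rho_p$ equally.

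We call a free configuration \emph{generic} if its end points are as supposed above, all $L_p\neq0$, and $I_{\alpha-1}\times J_\alpha\neq0$ for $2\leq\alpha\leq N-1$. Such a configuration is regular, because only $h(\pm1)$ fixes both $\xi_1$ and $L_1$.

\section{From $\Spin(4,1)$ to $\SU(2)$ holonomies}

We now bring (\ref{AMform}) to a form parallel to (\ref{freesplit}). For $G$-valued functions $f,g$ define
$$
w(f,g)=\tfrac12\langle f^{-1}df\wedge dg\,g^{-1}\rangle .
$$
The Leibniz rule gives $w(f,g)+w(fg,g')=w(f,gg')+w(g,g')$, and $w(f,f^{-1})=0$. So the pairs consisting of a function $f$ and a two-form $\eta$, written $[f]e^\eta$, form a group \cite{Severa}. The two-forms are central, and
$$
[f][g]=[fg]\,e^{w(f,g)},\qquad [f]^{-1}=[f^{-1}].
$$
All computations in this group will be local on phase space. We use two rules.

\begin{itemize}
\item[(a)] $[f][g]=[fg]$ if one factor is constant. The same holds if both factors are upper triangular, or both lower triangular, and one of them has unit diagonal. In these cases the trace in $w$ vanishes.
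\item[(b)] Conjugation by $[f][g]$ equals conjugation by $[fg]$.
\end{itemize}

Put $\hat U_a=[g_a][C_a][g_a]^{-1}$. Its two-form is $\frac12\langle C_ag_a^{-1}dg_aC_a^{-1}\wedge g_a^{-1}dg_a\rangle$. Also $w(K_{a-1},U_a)=-\frac12\langle dK_aK_a^{-1}\wedge dK_{a-1}K_{a-1}^{-1}\rangle$. The constraint and the form (\ref{AMform}) are thus contained in the single equation
\begin{equation}\label{master}
\hat U_0\hat U_1\cdots\hat U_{r+1}=e^{\eps\Omega_k}.
\end{equation}
By (b), a point-dependent gauge transformation conjugates the left side and so leaves $\Omega_k$ unchanged. We again work in the gauge (\ref{gauge}).

Consider first one holonomy $U=gCg^{-1}$ with end point $x\neq0,\infty$. Write $g=v(x)u(z)h(b)$, $c=be^{\eps\gamma}b^{-1}$ and $\hat c=[h(b)][C][h(b)]^{-1}$. The rules give
\begin{equation}\label{oneU}
\hat U=[v(x)]\,\hat c\,[u(y)][v(-x)],\qquad y=c^{-1}z\bar c^{\,-1}-z .
\end{equation}
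The map $z\mapsto y$ is invertible because $|c|\neq1$. Hence $x,y\in\im\bH$ and $c$, which runs over the conjugacy class of $e^{\eps\gamma}$, are coordinates for $U$. The lower right entry of $U$ is $c(1-yx)$. When it is nonzero we can trade $y$ for the nonzero vector $\zeta$ defined by
$$
\zeta^{-1}=x^{-1}-y,\qquad\text{so that}\quad 1-yx=\zeta^{-1}x .
$$

The key identity is the following. For $x\in\im\bH\setminus\{0\}$,
\begin{equation}\label{weyl}
R(x):=[u(x^{-1})][v(-x)][u(x^{-1})]=[\sigma][h(-x)].
\end{equation}
To prove it, note that $u(x^{-1})v(-x)=\sigma h(-x)u(-x^{-1})$ as matrices. The product on the right produces no two-form, by (a). The product on the left produces
$$
-\tfrac12\re\big(d(x^{-1})\wedge dx\big)=\tfrac12\re\big(x^{-1}dx\wedge x^{-1}dx\big)=0 .
$$

Evaluating $R(\zeta)^{-1}R(x)$ from the two sides of (\ref{weyl}), we obtain
$$
[u(y)][v(-x)]=[v(-\zeta)][u(\zeta^{-1})]\,[h(\zeta)]^{-1}[h(x)]\,[u(-x^{-1})].
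$$
We insert this into (\ref{oneU}) and move the unipotent factors through the diagonal ones by (a). The result is a Gauss decomposition which keeps track of the two-form:
\begin{equation}\label{gauss}
\hat U=[v(x')]\;\hat c\,[h(\zeta)]^{-1}[h(x)]\;[u(y')],
\end{equation}
where $x'=x-\bar c^{\,-1}\zeta c^{-1}$ and $y'=(1-yx)^{-1}y$.

We apply (\ref{gauss}) successively to the dressed holonomies
\begin{equation}\label{dress}
U_p'=W_{p-1}U_pW_{p-1}^{-1},\qquad W_0=1,\quad W_p=u(y'_p)W_{p-1}.
\end{equation}
Here $x_p,y_p,\zeta_p,c_p,x_p',y_p'$ denote the variables of $U'_p$. This change of variables is triangular and hence invertible. We call a tuple \emph{transversal} if $\xi_0\neq\xi_{r+1}$ and every step is defined. Writing $\hat d_p=\hat c_p[h(\zeta_p)]^{-1}[h(x_p)]$, we find by induction that
\begin{equation}\label{partial}
\hat U_1\cdots\hat U_p=[v(x_1')]\hat d_1\cdots[v(x_p')]\hat d_p\,[W_p].
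\end{equation}

The two remaining holonomies are triangular. As in (\ref{oneU}), they are $\hat U_0=[v(x_0')]\hat c_0$ and $\hat U_{r+1}=\hat c_{r+1}[u(y'_{r+1})]$, with arbitrary $x_0'$ and $y'_{r+1}$. Because of the factor $\sigma$ in (\ref{bruhat}), $\hat c_0=[h(b_0)][h(e^{-\eps\bar\gamma_0})][h(b_0)]^{-1}$. Moving all factors $v$ to the left and all factors $u$ to the right gives
$$
\hat U_0\cdots\hat U_{r+1}=[v(X)]\;\hat c_0\hat d_1\cdots\hat d_r\hat c_{r+1}\;[u(X')].
$$
The Gauss decomposition of a matrix is unique. The constraint therefore requires $X=X'=0$, which determines $x_0'$ and $y'_{r+1}$ uniquely. What remains of (\ref{master}) is an equation for quaternions. Dropping the symbol $h$, it is
\begin{equation}\label{levi}
\hat c_0\;\prod_{p=1}^r\Big(\hat c_p\,[\zeta_p]^{-1}[x_p]\Big)\;\hat c_{r+1}=e^{\eps\Omega_k}.
\end{equation}

Finally we separate moduli and phases. With $c^\circ=c/|c|$,
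$$
w(c,c')=\re(c^{-1}dc\wedge dc'c'^{-1})=d\log|c|\wedge d\log|c'|+w(c^\circ,c'^\circ).
$$
Define
\begin{equation}\label{shift}
P_p=\frac1\eps\log\frac{|x_p|}{|\zeta_p|},\qquad\rho_p=\log|x_p|-\eps\sum_{q<p}P_q .
\end{equation}
The modulus of the constraint in (\ref{levi}) is exactly the first equation of (\ref{freecon}). Since the $|c_a|$ are constant, the moduli contribute to $\eps\Omega_k$ the form
$$
\eps\sum_pdP_p\wedge d\log|x_p|+\eps^2\sum_{q<p}dP_q\wedge dP_p=\eps\sum_pdP_p\wedge d\rho_p .
$$
Thus, on all transversal tuples,
\begin{equation}\label{CSsplit}
\Omega_k=\sum_pdP_p\wedge d\rho_p+\frac\omega\eps,\qquad
e^{\omega}=\hat c_0^\circ\prod_{p}\Big(\hat c_p^\circ\,[\zeta_p^\circ]^{-1}[x_p^\circ]\Big)\hat c^\circ_{r+1},
\end{equation}
where $\hat c_a^\circ=[b_a][e^{\eps s_a\bi}][b_a]^{-1}$. The residual gauge group conjugates all the unit quaternions and shifts all the $\rho_p$ equally.

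The non-compact part of the interaction has been absorbed by the shift in (\ref{shift}), and it leaves a flat $\bR^{2n-6}$. The rest of the interaction involves only $\SU(2)$ and does not depend on the masses.

\section{From spherical to flat polygons}

A unit quaternion $m\neq\pm1$ can be written as $fe^{\theta\bi}f^{-1}$ with $0<\theta<\pi$. We call $\theta$ its \emph{length} and $f\in\SU(2)/\{\pm1\}$ a \emph{frame} for it. Likewise, $f$ is a frame for the vector $l\,f\bi f^{-1}$, $l>0$. Two frames for the same object differ by a factor $e^{\phi\bi}$ on the right, with $\phi$ defined modulo $\pi$. Put
$$
E(f,\theta)=[f][e^{\theta\bi}][f]^{-1}.
$$
We will show that $E$ obeys the same relations as $\Theta$.

Since $w(e^{\phi\bi},e^{\theta\bi})=-d\phi\wedge d\theta$, a change of frame gives
\begin{equation}\label{rot}
E(fe^{\phi\bi},\theta)=E(f,\theta)\,e^{2d\theta\wedge d\phi},\qquad\Theta(fe^{\phi\bi},l)=\Theta(f,l)+2l\,d\phi .
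\end{equation}
Since $\bj\bi\bj^{-1}=-\bi$, reversal of a side gives
\begin{equation}\label{rev}
E(f\bj,\theta)=E(f,\theta)^{-1},\qquad\Theta(f\bj,l)=-\Theta(f,l).
\end{equation}

Next, the two-form of $[f][\bj][f]^{-1}$ is $\re(\bj\vartheta\bj^{-1}\wedge\vartheta)$ with $\vartheta=f^{-1}df$. It vanishes because $\Ad_\bj$ is a symmetric operator. Any function $x$ with values in the unit imaginary quaternions is locally conjugate to $\bj$, so (b) implies $[f][x][f]^{-1}=[fxf^{-1}]$. Let $x,\tilde x$ be two such functions, with $x^{-1}\tilde x\neq\pm1$ of length $\theta$. Both are orthogonal to the axis of $x^{-1}\tilde x$. We can therefore choose a frame $f$ for $x^{-1}\tilde x$ such that $f\bj f^{-1}$ is $x$, or such that it is $\tilde x$. For either choice
\begin{equation}\label{pair}
[x]^{-1}[\tilde x]=E(f,\theta).
\end{equation}
Indeed, after conjugation by $[f]^{-1}$ one of the two factors is constant, and (a) applies.

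Now take a triangle $mm'=m''$ with non-commuting $m,m'$. Let $\nu$ be the unit vector along $\im m\times\im m'$. The quaternions $x=\nu m^{-1}$ and $\tilde x=\nu m'$ are imaginary, and
$$
m=x^{-1}\nu,\qquad m'=\nu^{-1}\tilde x,\qquad m''=x^{-1}\tilde x .
$$
Define the \emph{adapted} frames $f,f',f''$ of the three sides as those which send $\bj$ to $\nu,\nu,x$ respectively. Then (\ref{pair}) gives
\begin{equation}\label{tri}
E(f,\theta)E(f',\theta')=E(f'',\theta'').
\end{equation}
For a flat triangle $J+J'=J''$, let $\nu$ be the unit vector along $J\times J'\neq0$, and let all three adapted frames send $\bj$ to $\nu$. The forms $df f^{-1}$, $df'f'^{-1}$ and $df''f''^{-1}$ differ by multiples of $\nu$, which is orthogonal to the sides. Since $\Theta(f,|J|)=-2\re(J\,df f^{-1})$, it follows that
\begin{equation}\label{triflat}
\Theta(f,|J|)+\Theta(f',|J'|)=\Theta(f'',|J''|).
\end{equation}

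The two geometries differ in which triangles exist. The angle $\chi$ between the axes of $m$ and $m'$ satisfies
\begin{equation}\label{cos}
\cos\theta''=\cos\theta\cos\theta'-\sin\theta\sin\theta'\cos\chi .
\end{equation}
A non-commuting triangle with given lengths therefore exists if and only if the strict triangle inequalities hold and $\theta+\theta'+\theta''<2\pi$. A flat triangle needs only the strict triangle inequalities. In both cases the triangle is unique up to rotation. It is fixed completely once the adapted frame of one side is prescribed.

Consider a spherical polygon $m_1\cdots m_N=1$, $N\geq2$, whose sides have lengths $\theta_\alpha$ and frames $f_\alpha$. Its diagonals $M_\alpha=m_1\cdots m_\alpha$ have lengths $\tau_\alpha$. We call it \emph{generic} if no side is $\pm1$ and if $M_{\alpha-1}$ does not commute with $m_\alpha$ for $2\leq\alpha\leq N-1$. Denote the adapted frames of the triangle $M_{\alpha-1}m_\alpha=M_\alpha$ by $F^+_{\alpha-1}$, $f_\alpha^{ad}$, $F^-_\alpha$. Put also $F_1^-=f_1$ and $F^+_{N-1}=f_N\bj$. Define angles by
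$$
F_\alpha^-=F_\alpha^+e^{\psi_\alpha\bi}\quad(1\leq\alpha\leq N-1),\qquad
f_\alpha=f_\alpha^{ad}e^{\phi_\alpha\bi}\quad(2\leq\alpha\leq N-1).
$$
Given $f_1$, admissible lengths and arbitrary angles, the triangles can be built one after another in exactly one way. So the lengths and angles are coordinates on generic framed polygons modulo rotation. The same definitions and the same conclusion apply to flat polygons.

Multiply the $E(f_\alpha,\theta_\alpha)$ from left to right, using (\ref{rot}) and (\ref{tri}) at each triangle and (\ref{rev}) at the end. Do the same for the sum of the $\Theta$'s. This yields
\begin{align}
\prod_\alpha E(f_\alpha,\theta_\alpha)&=\exp\Big(2\sum_{\alpha=1}^{N-1}d\tau_\alpha\wedge d\psi_\alpha+2\sum_{\alpha=2}^{N-1}d\theta_\alpha\wedge d\phi_\alpha\Big),\label{sph}\\
\sum_\alpha d\Theta(f_\alpha,|J_\alpha|)&=2\sum_{\alpha=1}^{N-1}d|I_\alpha|\wedge d\psi_\alpha+2\sum_{\alpha=2}^{N-1}d|J_\alpha|\wedge d\phi_\alpha .\label{flat}
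\end{align}

The product in (\ref{CSsplit}) is of the form (\ref{sph}), with sides ordered as in (\ref{list}). A spin side is $\hat c_a^\circ=E(b_a,\eps s_a)$, and it is absent if $s_a=0$. The orbital side $(\zeta_p^\circ)^{-1}x_p^\circ$ is given the frame which sends $\bj$ to $x_p^\circ$, so that (\ref{pair}) applies. This framed side carries the same information as the pair $\zeta_p^\circ,x_p^\circ$.

In both geometries a spin side has a fixed length, and its frame is defined only up to a factor $e^{\phi\bi}$. That factor shifts only the angle conjugate to the fixed length. This length and angle are simply dropped from the coordinates.

We call a tuple of holonomies \emph{generic} if it is transversal and its polygon is generic. As in the free case, its stabilizer is $\pm1$.

\section{The exceptional configurations}

We now show that the non-generic configurations have measure zero. This needs proof, because a condition could fail on a whole connected component of a real moduli space. We assume
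\begin{itemize}
\item[$(*)$] either $n\geq4$, or $n=3$, all three spins are nonzero, and no mass is the sum of the other two.
\end{itemize}

We begin with transversality. Let $\Pi_p=U_1\cdots U_p$ and $\Pi_0=1$. The matrix $W_p$ fixes $0$, and (\ref{partial}) shows that $W_p^{-1}\infty=\Pi_p^{-1}\infty$. Step $p$ of the dressing requires $x_p\neq0$, $x_p\neq\infty$ and $U_p'\cdot0\neq\infty$. Transversality therefore means
$$
\xi_{r+1}\neq\xi_0,\qquad\xi_p\neq\xi_{r+1},\qquad\Pi_{p-1}\xi_p\neq\xi_0,\qquad\Pi_p\xi_{r+1}\neq\xi_0 .
$$
The braid moves $(U,V)\mapsto(V,V^{-1}UV)$ and $(U,V)\mapsto(UVU^{-1},U)$ carry an entry to the left, either unchanged or conjugated. These moves and cyclic shifts are analytic isomorphisms between manifolds of regular tuples. They turn each of the conditions above into the statement that the first two entries of a tuple have different end points. Its failure is an analytic condition, so it is enough to show that it cannot fail on an open set.

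Suppose that the first two entries $U,V$, with mass parameters $\mu,\mu'$, share their end point throughout an open set. Then $K=UV$ is everywhere conjugate to some $h(c)$ with the constant modulus $|c|=e^{\eps(\mu+\mu')}$. For $n=3$ the third holonomy is $K^{-1}$, which contradicts $(*)$.

For $n\geq4$, pick a point of the open set and conjugate it so that $K=h(c)$. Divide the tuple into two blocks, $(U,V)$ and the rest. If a block consists of diagonal matrices, replace two adjacent entries $h(c'),h(c'')$ in it by $h(c')u(y),\,u(-y)h(c'')$ with a small $y\neq0$. This preserves their conjugacy classes and their product. We may thus assume that neither block is diagonal.

An element of the Lie algebra which centralizes a block commutes with $K$, so it is $\diag(-\bar\lambda,\lambda)$. If $\re\lambda\neq0$, the block would preserve its attracting and repelling points and would be diagonal. Hence $\re\lambda=0$, and both centralizers are orthogonal to $H=\diag(-1,1)$. Applying (\ref{image}) to each block, we get a vector tangent to the constraint surface with $\delta KK^{-1}=H$. Now $\log|c|$ is a smooth class function near $K$, since $\Ad_K-1$ is invertible on off-diagonal matrices. Its derivative along this vector is $1$, a contradiction.

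We turn to the polygon. Its variables are the $\zeta_p^\circ$, the $x_p^\circ$ and the nontrivial $c_a^\circ$. Each runs over a two-sphere, which is a conjugacy class of $\SU(2)$. Let $Z$ be the product of these spheres with $\zeta_r^\circ$ and $x_r^\circ$ left out, and let $t$ be the number of its factors. By $(*)$, $t\geq2$. At regular tuples the solutions of the closure condition form a manifold of dimension $2(t+2)-3=2t+1$.

Closure expresses the side $m=(\zeta_r^\circ)^{-1}x_r^\circ$ as the inverse of a product of the $t$ variables of $Z$. By the argument for (\ref{image}), the map $m:Z\to\SU(2)$ is a submersion except on the two dimensional set where all axes are collinear. Over a point with $m=\pm1$ the pair $\zeta_r^\circ,x_r^\circ$ runs over a two-sphere. The solutions with $m=\pm1$ therefore have dimension at most
$$
\max(2t-3,2)+2<2t+1 .
$$

The other solutions form a circle bundle over an open subset of $Z$. Each remaining genericity condition says that a certain analytic function on $Z$ is nonzero. For a triangle with $m_\alpha=m$ we have $\alpha=N-1$, and we use the equivalent condition that $M_{N-2}$ and $m_N$ do not commute. The sides other than $m$ can be made non-central and rotated independently, so none of these functions vanishes identically. Since $Z$ is connected, their zero sets have measure zero. This proves the claim for $\cM_k$.

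For $\cF$ the argument is the same with sums in place of products. No braid moves are needed, and a diagonal block is perturbed by adding opposite lower left entries to two of its charges. Each pair of spheres is replaced by the $T^*S^2$ of the variables $(\xi_p^\circ,L_p)$, and the condition $m=\pm1$ by $L_r=0$.

\section{The undeformed particles}

Let $\cF_k\subset\cF$ be the set of generic free configurations which satisfy
\begin{equation}\label{fusion}
|I_{\alpha-1}|+|J_\alpha|+|I_\alpha|<k,\qquad\alpha=1,\dots,N .
\end{equation}
We define a map $\Phi_k:\cF_k\to\cM_k$ as follows. Keep $P_p$, $\rho_p$ and the angles of the polygon, multiply all lengths by $\eps$, and build the spherical polygon with these data. Let $\tilde f$ be the frame of its $p$-th orbital side and $\tilde b_a$ the frames of its spin sides, with $\tilde b_a=1$ if $s_a=0$. Put
\begin{equation}\label{explicit}
\begin{gathered}
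x_p=\exp\Big(\rho_p+\eps\sum_{q<p}P_q\Big)\tilde f\bj\tilde f^{-1},\qquad
1-y_px_p=\tilde f\,e^{\eps(P_p+|L_p|\bi)}\tilde f^{-1},\\
U_p'=v(x_p)\,h(\tilde b_pe^{\eps\gamma_p}\tilde b_p^{-1})\,u(y_p)\,v(-x_p).
\end{gathered}
\end{equation}
Then undo the dressing (\ref{dress}). The diagonal parts of $U_0$ and $U_{r+1}$ are given by $\tilde b_0$ and $\tilde b_{r+1}$, and their off-diagonal parts by the constraint.

\begin{theorem}\label{main}
Let $k>0$, $\mu_a>0$ and $0\leq s_a<k/2$, and assume $(*)$.
\begin{enumerate}
\item The map $\Phi_k$ is an analytic diffeomorphism of $\cF_k$ onto an open dense subset of $\cM_k$ whose complement has measure zero, and
$$
\Phi_k^*\Omega_k=\Omega_{free}.
$$
\item As $k\to\infty$ the sets $\cF_k$ increase to an open subset of full measure in $\cF$. For each configuration $(Q_a)$ in this subset, the image under $\Phi_k$ is represented, for small $\eps=2\pi/k$, by convergent series $U_a=1+\eps Q_a+O(\eps^2)$.
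\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} After multiplication by $\eps$, the inequalities (\ref{fusion}) say that the first and last sides are shorter than $\pi$ and that each triangle has perimeter less than $2\pi$. By Section 4 these are exactly the conditions for the spherical polygon to exist. The variables $P_p,\rho_p$ have the same range, constraint and gauge freedom in the two systems. Hence $\Phi_k$ is an analytic diffeomorphism onto the generic part of $\cM_k$. This part is open, and by Section 5 it has full measure. Comparing (\ref{freesplit}) and (\ref{flat}) with (\ref{CSsplit}) and (\ref{sph}) gives the equality of the forms.

Every generic free configuration satisfies (\ref{fusion}) for large $k$. Fix one, and give the spherical polygon the same first frame as the flat one. For a triangle with lengths $\eps l,\eps l',\eps l''$, equation (\ref{cos}) makes $\cos\chi$ analytic at $\eps=0$. Its value there is the flat one, $(l''^2-l^2-l'^2)/2ll'\in(-1,1)$. Also $\nu m^{-1}\to\nu$. So all frames are analytic in $\eps$ and reduce to the flat frames at $\eps=0$.

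Now (\ref{explicit}) gives $x_p=\xi_p+O(\eps)$ and $y_p=\eps Y_p+O(\eps^2)$. By (\ref{Qp}), $U'_p=1+\eps Q_p+O(\eps^2)$. The same holds for $U_p$, because $W_p=1+O(\eps)$. The diagonal entries of $U_0$ and $U_{r+1}$ have the required expansions by construction. Their off-diagonal entries then follow from the constraint at first order. \hfill$\square$

\medskip

The construction also applies to particles with a nonzero total charge. In the manner of the extended moduli space \cite{Jeffrey}, let the puncture $0$ stand for infinity. Its data $g_0\in G$, $\mu_0>0$ and $0<s_0<k/2$ become dynamical. We define $\Omega_k$ by (\ref{master}) with variable $C_0$, and remove the free kinetic term of this puncture:
$$
\Omega_{open}=\Omega_k+d\langle D_0,g_0^{-1}dg_0\rangle .
$$

\begin{corollary}\label{open}
Consider $r+1\geq2$ free particles for which $Q_0=-\sum_{a\geq1}Q_a$ is conjugate to such a $D_0$. Suppose that $(Q_0,\dots,Q_{r+1})$ is generic and satisfies (\ref{fusion}). On this domain there is a $G$-equivariant diffeomorphism onto the generic tuples of holonomies, under which
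$$
\Omega_{open}=-\sum_{a\geq1}d\langle D_a,g_a^{-1}dg_a\rangle,\qquad
U_1\cdots U_{r+1}=\exp\Big(\frac{2\pi}k\sum_{a\geq1}Q_a\Big),
$$
where the right sides are written in the free variables.
\end{corollary}

\noindent\emph{Proof.} The derivation of (\ref{levi}) did not use the constancy of $C_0$. Formulas (\ref{sph}) and (\ref{flat}) already allow the first side to have variable length and frame. We must now also keep $|b_0|$. It adds $2d\mu_0\wedge d\log|b_0|$ both to (\ref{freesplit}) and to (\ref{CSsplit}). The only other new term is $-\eps\,d\mu_0\wedge\sum_pdP_p$ in (\ref{CSsplit}), and it vanishes by (\ref{freecon}).

So $\Phi_k$, extended by the identity on $\mu_0$, $|b_0|$, $s_0$ and $\psi_1$, identifies the forms on the quotients by $G$. Lift it to the tuples by requiring that $g_0$ be preserved. The lift is equivariant and preserves $\langle D_0,g_0^{-1}dg_0\rangle$, which gives the first formula. It satisfies $U_0=e^{\eps Q_0}$, which gives the second. Multiplying $g_0$ on the right by the centralizer of $D_0$ shifts $\log|b_0|$ and $\psi_1$ equally in the two systems. The map of charges to holonomies is therefore independent of the choice of $g_0$. \hfill$\square$

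\medskip

One may ask whether the restriction (\ref{fusion}) is only a defect of our transformation. Three particles suffice to show that it is not.

\begin{corollary}
Let $n=3$ and assume $(*)$. A canonical transformation between open subsets of full measure in $\cM_k$ and in $\cF$ exists if and only if $s_0+s_1+s_2\leq k/2$.
\end{corollary}

\noindent\emph{Proof.} The variables $P_1,\rho_1$ are removed by the constraint and the gauge freedom. Put $j=|S_0+S_1|$ and $l=|L_1|$. The form is $2dj\wedge d\psi_2+2dl\wedge d\phi_3$, with angles of period $\pi$. The Liouville volume of $\cF$ is thus $4\pi^2$ times the area of the bounded region
$$
|s_0-s_1|<j<s_0+s_1,\qquad|j-s_2|<l<j+s_2 .
$$
By Theorem~\ref{main}, the volume of $\cM_k$ is obtained by adding the conditions $s_0+s_1+j<k$ and $j+l+s_2<k$. If $s_0+s_1+s_2\leq k/2$ these hold automatically, and $\Phi_k$ is the required transformation. Otherwise the second one removes a neighborhood of the corner $j=s_0+s_1$, $l=j+s_2$. The two volumes are then finite and different. \hfill$\square$

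\medskip

For example, take three equal spins with $k/6<s\leq k/4$. The free volume is $12\pi^2s^2$, while the Chern--Simons volume is $4\pi^2\big(3s^2-(3s-k/2)^2\big)$.

\section{Discussion}

The higher orders left open in \cite{KS} can be removed together, by the transformation (\ref{explicit}). Like the leading order shift of positions, it mixes the variables of different particles. After it the symplectic form and the addition of de Sitter charges are undeformed, and the masses and spins keep their values. The gravitational coupling survives in the boundary (\ref{fusion}) of the phase space. An expansion in $1/k$ around a fixed configuration cannot see this boundary.

With the scaling $k\sim\ell^2\kappa^2$ the bound on angular momenta is of the order of the de Sitter entropy. If the charges in the gauge (\ref{gauge}) are of order $\ell p$, with $p$ a typical momentum, it becomes relevant only at $p\sim\ell\kappa^2$. This is far above the Planck scale. To keep the boundary at finite momenta as $\ell\to\infty$ one would need a different scaling, in line with the rescaling that the contraction to $\kappa$-Poincar\'e symmetry requires \cite{ASS}. We have not studied such limits here.

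Our results are classical, concern massive particles, and hold at $\alpha=0$ in (\ref{BF}). The transformation depends on an ordering of the particles, which singles out two of them as a reference frame. We have not described how the exceptional set of measure zero is attached, and this may matter for quantization. We have proved inequivalence with the full free system only for three particles, where volumes are finite. The splitting (\ref{CSsplit}) suggests building the quantum theory from wave functions of $n-3$ real variables and $\SU(2)$ conformal blocks. Whether such a quantization is independent of the ordering remains open.

\end{document}
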